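\documentclass[reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}
\newtheorem{rmk}{Remark}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{examp}{Example}

\title[Close Moufang 2-loops are isomorphic]{Moufang 2-loops sharing more than three quarters of their multiplication tables are isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Dr\'apal and Vojt\v{e}chovsk\'y: two Moufang loops of order $2^k$ whose multiplication tables agree in more than three quarters of their cells are isomorphic. The constant is best possible. The proof rests on a sharp linearity test for sign-valued functions on Moufang $2$-loops. It also shows that any map between Moufang $2$-loops preserving more than three quarters of all products is close to a unique homomorphism.
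\end{abstract}
\maketitle

\section{Introduction}

Twisting the multiplication of a group by a central $2$-cocycle changes its table only in the cells where the cocycle is nontrivial. A new group can therefore be very close to the old one. The carry cocycle that turns $\ZZ/2\ZZ\times\ZZ/2\ZZ$ into $\ZZ/4\ZZ$, for instance, alters four cells out of sixteen. How few cells suffice to change the isomorphism type is measured by the following notion.

\medskip
\noindent\textbf{Definition.}
The \emph{distance} $d(\circ,*)$ of two binary operations on a finite set is the number of pairs $(x,y)$ with $x\circ y\neq x*y$.
\medskip

Dr\'apal showed that non-isomorphic groups of order $n$ have distance greater than $n^2/9$ \cite{D92}. Ivanyos, Le Gall and Yoshida \cite{ILY} deduced the optimal general bound $2n^2/9$ from the analysis of homomorphism testing in \cite{BCLR}. For $2$-groups the optimal bound is $n^2/4$, by another theorem of Dr\'apal \cite{D00}, and it is attained by his cyclic and dihedral constructions \cite{D03}.

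Dr\'apal and Vojt\v{e}chovsk\'y extended both constructions to Moufang loops and used them to study the Moufang loops of small order. They conjectured that the bound $n^2/4$ extends as well \cite[Section 1]{DV}. The usual way to correct an approximate homomorphism $f$ is to take the most frequent value of $f(xy)f(y)^{-1}$ \cite{BLR,BCLR}. Its analysis rests on the identity $(xy)^{-1}(xy')=y^{-1}y'$, which fails in every nonassociative Moufang loop.

Our main result confirms the conjecture.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
Let $(Q,\circ)$ and $(Q,*)$ be Moufang loops of order $n=2^k$ with $d(\circ,*)<n^2/4$. Then there is an isomorphism $(Q,\circ)\to(Q,*)$ that moves fewer than $(3-\sqrt3)n/12$ points.
\medskip

We construct the isomorphism one layer of a central series at a time. On each layer the failure of multiplicativity is a sign, and it is controlled by the following statement.

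\medskip
\noindent\textbf{Theorem \ref{thm:test}.}
Let $E$ be a Moufang $2$-loop with a central involution $-1$, and let $g:E\to\{\pm1\}$ satisfy $g(-x)=-g(x)$ and
\[
\EE_{x,y\in E}\; g(x)g(y)g(xy)>\tfrac12 .
\]
Then there is a homomorphism $\chi:E\to\{\pm1\}$ with $\chi(-1)=-1$ that differs from $g$ at fewer than $|E|/8$ points.
\medskip

In other words, a sign-valued Moufang cocycle supported on less than a quarter of the table is the coboundary of a function with small support. For elementary abelian $E$ this follows from the Fourier analysis of the linearity test in \cite{BCHKS}. In general we average $g$ over a normal subloop that is as large as possible, and estimate the contribution of each $2\times2$ subsquare in the table of the quotient. The argument does not use Dr\'apal's theorem, which it contains as the associative case.

We proceed as follows. Section \ref{sec:prelim} recalls the facts we need about Moufang loops and proves an inequality for pairwise independent signs. Section \ref{sec:properties} describes how an element that is central up to sign commutes and associates, and sets up the averaging. Theorem \ref{thm:test} is proved in Section \ref{sec:test}. In Section \ref{sec:main} we deduce a statement about arbitrary maps between Moufang $2$-loops, prove Theorem \ref{thm:main}, and show that changing exactly a quarter of the table can destroy associativity. We close with an example and two questions.

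\section{Preliminaries}
\label{sec:prelim}

Section \ref{sec:loops} fixes terminology for loops, for which \cite{Bruck} is our reference. Section \ref{sec:signs} contains the probabilistic estimate used throughout. All loops are finite, and $\EE$ and $\PP$ refer to independent uniformly chosen elements unless we say otherwise.

\subsection{Moufang loops}
\label{sec:loops}

A \emph{loop} is a set with a multiplication and an identity element in which all left and right translations are bijective. It is \emph{Moufang} if it satisfies the following equivalent identities:
\begin{align}
z(x(zy))&=((zx)z)y, \label{eq:M1}\\
((xz)y)z&=x(z(yz)), \label{eq:M2}\\
(zx)(yz)&=(z(xy))z. \label{eq:M3}
\end{align}
Any two elements of a Moufang loop generate a group. An element is \emph{central} if it commutes and associates with all elements. A \emph{Moufang $2$-loop} is a Moufang loop whose order is a power of $2$.

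\begin{prop}[Glauberman and Wright \cite{GW}]
\label{prop:GW}
Moufang $2$-loops are centrally nilpotent. In particular, every nontrivial Moufang $2$-loop has a central element of order $2$. \qed
\end{prop}

We will use two elementary facts about an arbitrary loop. First, a proper subloop contains at most half of the elements. Second, if $x$ and $y$ are independent and uniform, then $x$, $y$ and $xy$ are uniform and pairwise independent. The same holds inside the corresponding cosets when $x$ and $y$ are drawn from fixed cosets of a normal subloop.

Let $X$ be a subset of density $\delta$. Write $p_1(X)$ for the probability that exactly one entry of the triple $(x,y,xy)$ lies in $X$, and $p_{2}(X)$ for the probability that at least two do. Pairwise independence gives the standard bounds
\begin{equation}
\label{eq:onetwo}
p_1(X)\geq 3\delta-6\delta^2,\qquad p_{2}(X)\leq3\delta^2 ,
\end{equation}
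the first of which is familiar from homomorphism testing \cite{BCHKS,BCLR}.

\subsection{Pairwise independent signs}
\label{sec:signs}

For $e_1,e_2,e_3\in[0,1]$ put
\begin{equation}
\label{eq:Pi}
\Pi(e_1,e_2,e_3)=1-\sum_i e_i+\sum_{i<k}e_ie_k
=\frac14\Big(1+\sum_{i<k}(1-2e_i)(1-2e_k)\Big).
\end{equation}

\begin{lem}
\label{lem:signs}
Let $X_1,X_2,X_3$ be pairwise independent random signs with $\EE X_i=\rho_i(1-e_i)$, where $\rho_i=\pm1$ and $e_i\in[0,1]$. Put $\kappa=\rho_1\rho_2\rho_3$ and $t=\EE\, X_1X_2X_3$. Then
\begin{enumerate}
\item $t\leq e_1e_2+\kappa(1-e_3)(1-e_1-e_2)$;
\item $t\leq\Pi(e_1,e_2,e_3)$ if $\kappa=1$, or if $e_i+e_k\leq1$ for some $i\neq k$;
\item $t\leq\Pi(e_1,e_2,e_3)+\frac12\min_i e_i^2$;
\item $t\leq\min_i e_i$ if $\kappa=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Any three signs satisfy
\[
Y_1Y_2Y_3\leq(1-Y_1)(1-Y_2)+Y_3(Y_1+Y_2-1).
\]
Substituting $(\rho_1X_1,\rho_2X_2,\rho_1\rho_2X_3)$ and taking expectations gives (1). For $\kappa=1$ the right side of (1) is $\Pi$, and for $\kappa=-1$ it is $\Pi+2(1-e_3)(e_1+e_2-1)$. Since the indices may be permuted, (2) follows.

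Now order the indices so that $e_1\leq e_2\leq e_3$. If $e_1+e_2\leq1$, then (3) follows from (2) and (4) follows from (1). Otherwise put $s=1-e_2$, so that
\[
(1-e_3)(e_1+e_2-1)\leq s(e_1-s)\leq e_1^2/4 .
\]
This proves (3), and for $\kappa=-1$ it gives $t\leq e_1(1-s)+s(e_1-s)\leq e_1$.
\end{proof}

\section{Properties of central signs}
\label{sec:properties}

We now consider Moufang loops with a distinguished central involution $-1$, and identify the subloop it generates with $\{\pm1\}$. We first compute the signs attached to an element that becomes a central involution modulo $-1$. Then we average an odd function over a normal subloop.

\subsection{Commutator and associator signs}
\label{sec:qB}

Let $L$ be a Moufang loop with a central involution $-1$. Suppose that the image of $z\in L$ in $L/\{\pm1\}$ is central of order $2$, so that $z^2=\pm1$. Define signs $q(x)$ and $B(x,y)$ by
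\[
xz=q(x)\,zx,\qquad B(x,y)=q(x)q(y)q(xy).
\]
The next lemma is a special case of the commutator calculus of \cite[Chapter VII]{Bruck}. We include its short proof.

\begin{lem}
\label{lem:qB}
The following statements hold.
\begin{enumerate}
\item $(z^ix)(z^jy)=B(x,y)^i\,q(x)^j\,z^{i+j}(xy)$ for $i,j\in\{0,1\}$.
\item $B$ is symmetric and multiplicative in each variable, and $B(x,x)=1$.
\item If $q$ is identically $1$, then $z$ is central in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $zxz=q(x)z^2x$, and $z^2$ is central. Hence Equations \eqref{eq:M1} and \eqref{eq:M2} give $x(zy)=q(x)\,z(xy)$ and $(xz)y=q(y)\,(xy)z$. It follows that
\begin{equation}
\label{eq:assoc}
(zx)y=B(x,y)\,z(xy),\qquad (xz)y=B(x,y)\,x(zy),\qquad (xy)z=B(x,y)\,x(yz).
\end{equation}
Equation \eqref{eq:M3} gives $(zx)(zy)=q(y)q(xy)\,z^2(xy)$. This proves (1) and (3).

By Equation \eqref{eq:M3}, for fixed $a$ the product $(au)(va)$ depends only on $uv$. Apply this successively with $a=x$, $a=z$ and $a=(zx)^{-1}$. By Equation \eqref{eq:assoc}, the two factors become
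\[
(zx)^{-1}(z(xu))=B(x,u)\,u,\qquad ((vx)z)(zx)^{-1}=q(x)B(v,x)\,v .
\]
Thus $B(x,u)B(v,x)$ depends only on $x$ and $uv$. Since $B(x,1)=B(1,x)=1$, it equals both $B(x,uv)$ and $B(uv,x)$. So $B$ is symmetric and multiplicative. Finally $B(x,x)=1$ because $x$ and $z$ generate a group.
\end{proof}

Let $R=\{x: B(x,y)=1\text{ for all }y\}$. This is the kernel of the homomorphism $x\mapsto B(x,\cdot)$, so $V=L/R$ is an elementary abelian $2$-group. It carries the nondegenerate alternating form $B$, and hence $|V|$ is a power of $4$. Note that $q(xr)=q(x)q(r)$ for $x\in L$ and $r\in R$.

\subsection{Averaging over a normal subloop}
\label{sec:averaging}

Let $E$ be a Moufang $2$-loop with a central involution $-1$. A real function $g$ on $E$ is \emph{odd} if $g(-x)=-g(x)$.

\begin{defn}
The \emph{bias} of an odd function $g:E\to\{\pm1\}$ is $T=\EE\, g(x)g(y)g(xy)$. Let $K$ be a normal subloop with $-1\notin K$, and put $L=E/K$. For $x\in L$, let $m(x)$ be the mean of $g$ on the coset $x$. The \emph{defect} of $x$ is $e(x)=1-|m(x)|$, and the \emph{defect} of $K$ is $D(K)=\EE_{x\in L}\,e(x)$.
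\end{defn}

The function $m$ is odd, so we can fix an odd function $\rho:L\to\{\pm1\}$ with $m=\rho|m|$. A \emph{cell} is a pair $(x,y)\in L^2$. We call it positive or negative according to the sign $\rho(x)\rho(y)\rho(xy)$. Its \emph{value} $t(x,y)$ is the mean of $g(x')g(y')g(x'y')$ over $x'\in x$ and $y'\in y$, so that $T=\EE\,t(x,y)$. Lemma \ref{lem:signs} applies to each cell, with defects $e(x)$, $e(y)$ and $e(xy)$.

\begin{lem}
\label{lem:gap}
Put $d_\pm=(3\pm\sqrt2)/7$, so that $d_-<1/4$ and $d_+>5/8$. If $T>1/2$, then $D(K)<d_-$ or $D(K)>d_+$.
\end{lem}

\begin{proof}
Write $D=D(K)$. In Lemma \ref{lem:signs}(3), bound $\min_i e_i^2$ by $e_1e_2$ and average over all cells. By pairwise independence, $T\leq1-3D+\frac72D^2$. The right side is at most $1/2$ on the interval $[d_-,d_+]$.
\end{proof}

\section{Odd functions with bias above one half are close to characters}
\label{sec:test}

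We keep the notation of Section \ref{sec:averaging}. In Sections \ref{sec:four} and \ref{sec:noncentral} we fix $K$ with $D=D(K)\leq1/4$, together with an element $z\in L=E/K$ as in Section \ref{sec:qB}. We show that $T\leq1/2$ unless $z$ is a central involution of $L$. In Section \ref{sec:descent} we show that a central involution allows $K$ to be enlarged, which proves Theorem \ref{thm:test}.

For $x,y\in L$, the four cells $(z^ix,z^jy)$ with $i,j\in\{0,1\}$ form a \emph{block}. Up to sign, their entries lie in the three \emph{fibers} $\{x,zx\}$, $\{y,zy\}$ and $\{xy,z(xy)\}$. Any choice of elements from two of these fibers occurs in exactly one of the four cells. Put
\[
\bar t(x,y)=\frac14\sum_{i,j}t(z^ix,z^jy),\qquad \bar e(x)=\frac{e(x)+e(zx)}2 .
\]
Then $T=\EE\,\bar t$ and $D=\EE\,\bar e$. Once a block is fixed, the subscripts $1,2,3$ refer to its three fibers.

\subsection{Elements of order four}
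\label{sec:four}

\begin{lem}
\label{lem:four}
Suppose that $z^2=-1$, and put $w=\max(0,2\bar e-1)$. Then every block satisfies
\begin{equation}
\label{eq:four}
\bar t\leq\frac12+w_1\Big(\bar e_2+\bar e_3-\frac12\Big)+w_2\Big(\bar e_1+\bar e_3-\frac12\Big)+w_3\Big(\bar e_1+\bar e_2-\frac12\Big).
\end{equation}
\end{lem}

\begin{proof}
First assume that every $\bar e_i$ is at most $1/2$. We must show that $4\bar t\leq2$. By Lemma \ref{lem:qB}(1), the product of the signs of the four cells is $z^2=-1$. So one cell has the opposite sign to the other three. Let $(a_1,a_2,a_3)$ be its defects, and put $b_i=2\bar e_i-a_i$. The other three cells have defects
\[
(a_1,b_2,b_3),\qquad(b_1,a_2,b_3),\qquad(b_1,b_2,a_3).
\]

Suppose that the exceptional cell is negative. Number the fibers so that $a_3$ is the largest $a_i$. Summing Lemma \ref{lem:signs}(1) over the four cells gives
\[
4\bar t\leq4\bar e_1\bar e_2+2(1-b_3)(1-\bar e_1-\bar e_2)+2(1-a_3)\sum_{i=1}^2(a_i-\bar e_i).
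\]
Here $(1-a_3)(a_i-\bar e_i)\leq\bar e_i(1-\bar e_i)$. This is clear if $a_i\leq\bar e_i$, and otherwise it follows from $a_i-\bar e_i\leq\bar e_i$ and $1-a_3\leq1-\bar e_i$. Since $1-\bar e_1-\bar e_2\geq0$, we obtain $4\bar t\leq2-2(\bar e_1-\bar e_2)^2\leq2$.

Suppose instead that the exceptional cell is positive, and put $S=a_1+a_2+a_3$. Its value is at most $1-S+S^2/3$ by Lemma \ref{lem:signs}(2). By Lemma \ref{lem:signs}(4), the other three values sum to at most $S$, and also to at most $b_1+b_2+b_3\leq3-S$. Hence
\[
4\bar t\leq1-S+S^2/3+\min(S,3-S)\leq7/4 .
\]

It remains to treat blocks in which some $\bar e_i$ exceeds $1/2$. In Lemma \ref{lem:signs}(3), bound $\min_ie_i^2$ by $\frac13\sum_{i<k}e_ie_k$ and average over the block. This gives
\begin{equation}
\label{eq:crude}
\bar t\leq1-\sum_i\bar e_i+\frac76\sum_{i<k}\bar e_i\bar e_k .
\end{equation}
Cut $[0,1]^3$ into eight cubes of side $1/2$. On each of them, the right sides of \eqref{eq:four} and \eqref{eq:crude} are affine in each variable separately. So on the seven cubes not containing the origin it suffices to compare them at the vertices. Up to symmetry, the values are as follows.
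\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc||c|cc||c|cc}
(\bar e_1,\bar e_2,\bar e_3)&\eqref{eq:crude}&\eqref{eq:four}&(\bar e_1,\bar e_2,\bar e_3)&\eqref{eq:crude}&\eqref{eq:four}&(\bar e_1,\bar e_2,\bar e_3)&\eqref{eq:crude}&\eqref{eq:four}\\ \hline
(0,0,\frac12)&\frac12&\frac12&(0,0,1)&0&0&(0,1,1)&\frac16&\frac32\\
(0,\frac12,\frac12)&\frac7{24}&\frac12&(0,\frac12,1)&\frac1{12}&\frac12&(\frac12,1,1)&\frac56&\frac52\\
(\frac12,\frac12,\frac12)&\frac38&\frac12&(\frac12,\frac12,1)&\frac{11}{24}&1&(1,1,1)&\frac32&5
\end{array}
\]
In every case the first value is at most the second.
\end{proof}

\begin{prop}
\label{prop:four}
If $D\leq1/4$ and $z^2=-1$, then $T\leq1/2$.
\end{prop}

\begin{proof}
Averaging Equation \eqref{eq:four} and using pairwise independence gives $T\leq\frac12+3(\EE\, w)(2D-\frac12)\leq\frac12$.
\end{proof}

\subsection{Noncentral involutions}
\label{sec:noncentral}

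Now let $z^2=1$. The \emph{type} of $x$ is $\tau(x)=\rho(x)\rho(zx)$. Define functions on $L$ by
\[
\mu=\min(1,2\bar e),\qquad\lambda=4\bar e-\mu,\qquad u=\tau\,(1-\mu).
\]
Both $\mu$ and $\lambda$ are nonnegative, nondecreasing functions of $\bar e$. In the block of $(x,y)$ we correct the types by the signs of Lemma \ref{lem:qB}, setting
\[
\tau_1=B(x,y)\tau(x),\qquad\tau_2=q(x)\tau(y),\qquad\tau_3=\tau(xy),\qquad u_i=\tau_i(1-\mu_i).
\]

\begin{lem}
\label{lem:block}
Suppose that $z^2=1$. Then every block satisfies
\[
4\bar t\leq1+u_1u_2+u_1u_3+u_2u_3+\xi,\qquad\text{where }\xi=\Big(\min_i\mu_i\Big)\Big(\min_i\lambda_i\Big).
\]
\end{lem}

\begin{proof}
Fix a sign $\sigma$. Choose $i,j\in\{0,1\}$ at random, and then choose $x'$ and $y'$ at random from the cosets $z^ix$ and $z^jy$ of $K$. Put
\[
X_1=\sigma^iB(x,y)^ig(x'),\qquad X_2=\sigma^jq(x)^jg(y'),\qquad X_3=\sigma^{i+j}B(x,y)^iq(x)^jg(x'y').
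\]
Then $\EE\,X_1X_2X_3=\bar t$. Given $(i,j)$, these signs are pairwise independent. By Lemma \ref{lem:qB}(1), their conditional means depend only on $i$, on $j$, and on $i+j\bmod2$, respectively. Hence they are pairwise independent unconditionally.

Let $d_k=1-|\EE X_k|$. If $\sigma=\tau_k$, then $|\EE X_k|$ is half the sum of the two values of $|m|$ on the $k$th fiber, so $d_k=\bar e_k$. If $\sigma=-\tau_k$, it is half their absolute difference, so $d_k\geq\max(\bar e_k,1-\bar e_k)$. In both cases
\[
d_k\geq d_k^0:=\tfrac12(1-\sigma u_k),
\]
with equality if $\sigma u_k>0$. By Equation \eqref{eq:Pi},
\[
\Pi_0:=\Pi(d_1^0,d_2^0,d_3^0)=\tfrac14(1+u_1u_2+u_1u_3+u_2u_3).
\]
From here on the three fibers play symmetric roles, and we renumber them freely.

Suppose that two of the $u_k$, say $u_1$ and $u_2$, are nonzero and have the same sign. Take $\sigma$ to be this sign. Then $d_1=d_1^0$, $d_2=d_2^0$ and $d_1+d_2<1$. In particular $\Pi(d_1,d_2,\cdot)$ is decreasing, and Lemma \ref{lem:signs}(2) gives $\bar t\leq\Pi_0$.

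Otherwise, number the fibers so that $\bar e_1\leq\bar e_2\leq\bar e_3$. Then $|u_1|\geq|u_2|$ and $u_3=0$. Take $\sigma=\tau_1$, so that $d_1=\bar e_1$. The function $\Pi(\bar e_1,\cdot,\cdot)$ is affine in each variable on $[d_2^0,1]\times[d_3^0,1]$. At a vertex with a coordinate equal to $1$, it is at most $\bar e_1$. At the vertex $(d_2^0,d_3^0)$ it equals $\Pi_0$: either $u_1\neq0$ and $\bar e_1=d_1^0$, or all $u_k$ vanish and both values are $1/4$. Parts (2) and (4) of Lemma \ref{lem:signs} now give $\bar t\leq\max(\Pi_0,\bar e_1)$. Finally, $4\Pi_0\geq1-u_1^2=\mu_1(2-\mu_1)$, and so
\[
4\bar e_1-4\Pi_0\leq4\bar e_1-\mu_1(2-\mu_1)=\mu_1\lambda_1=\xi .
\]
The first equality is checked separately for $\mu_1=2\bar e_1$ and for $\mu_1=1$.
\end{proof}

We next average this estimate. For real functions $f,h$ on $L$, write $\langle f,h\rangle=\EE\,f(x)h(y)B(x,y)$. Lemma \ref{lem:qB}(2) gives $B(x,y)=B(x,xy)$ and $q(x)=q(y)q(xy)B(y,xy)$. Therefore
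\begin{equation}
\label{eq:average}
4T\leq1+F+\EE\,\xi,\qquad F=\langle u,u\rangle+\langle u,qu\rangle+\langle qu,qu\rangle .
\end{equation}
Let $U$ and $U'$ be the functions on $V=L/R$ obtained by averaging $u$ and $qu$ over cosets. The matrix of $B$ on $V$ is a Hadamard matrix, so
\begin{equation}
\label{eq:hadamard}
F\leq|V|^{-1/2}\big(\|U\|^2+\|U\|\,\|U'\|+\|U'\|^2\big),
\end{equation}
where $\|U\|^2=\EE\,U^2$.

If $q$ is trivial on $R$, it descends to $V$. If moreover $|V|=4$, its values at the three nonzero elements have product $-1$. We call $z$ \emph{critical} if $|V|=4$, $q$ descends to $V$, and $q=-1$ at exactly one element of $V$.

\begin{lem}
\label{lem:noncritical}
If $D\leq1/4$ and the involution $z$ is neither central nor critical, then $F+\EE\,\xi\leq1$.
\end{lem}

\begin{proof}
Put $\bar\mu=\EE\,\mu$, so that $\bar\mu\leq2D\leq1/2$. Since $\xi\leq\mu(x)\lambda(y)$, we have
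\[
\EE\,\xi\leq\bar\mu(4D-\bar\mu)\leq\bar\mu(1-\bar\mu)\leq\tfrac14 .
\]
In particular the lemma holds whenever $F\leq3/4$. By Equation \eqref{eq:hadamard}, this covers $|V|\geq16$.

Suppose that $q$ is nontrivial on $R$. Then $q$ takes each value on half of every coset of $R$. Hence $U$ and $U'$ are the half-sum and half-difference of two numbers in $[-1,1]$, and $|U|+|U'|\leq1$ pointwise. If $|V|=4$, Equation \eqref{eq:hadamard} gives $F\leq\frac34(\|U\|^2+\|U'\|^2)\leq\frac34$. If $|V|=1$, put $s=\max(|U|,|U'|)$ and note that $s\leq\EE|u|=1-\bar\mu$. For $s\leq1/2$ we have $F\leq3/4$, and for $s>1/2$ we have
\[
F\leq s^2+s(1-s)+(1-s)^2=1-s(1-s)\leq1-\bar\mu(1-\bar\mu).
\]

Suppose finally that $q$ is trivial on $R$ and $|V|\leq4$. Since $z$ is not central, Lemma \ref{lem:qB}(3) forces $|V|=4$. Since $z$ is not critical, $q=-1$ at all three nonzero elements. Write $U_0$ for the value of $U$ at zero and $U_1,U_2,U_3$ for its other values. Then
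\[
16F=3U_0^2+U_1^2+U_2^2+U_3^2-2(U_1U_2+U_1U_3+U_2U_3)\leq8,
\]
because $U_1U_2+U_1U_3+U_2U_3\geq-1$ on $[-1,1]^3$.
\end{proof}

In the critical case the four cosets of $R$ enter $F$ with different weights, so we track their defects separately.

\begin{lem}
\label{lem:critical}
If $D\leq1/4$ and the involution $z$ is critical, then $F+\EE\,\xi\leq1$.
\end{lem}

\begin{proof}
Write $V=\{v_0,v_1,v_2,v_3\}$ with $v_0=0$ and $q(v_3)=-1$. Let $U_i$, $M_i$ and $\Lambda_i$ be the means of $u$, $\mu$ and $\lambda$ on the coset $v_i$. Then
\[
16F=3(U_0^2+U_1^2+U_2^2)+U_3^2+6(U_0U_1+U_0U_2-U_1U_2).
\]
The last bracket is at most $1$, and $|U_i|\leq1-M_i$. With $\nu(s)=2s-s^2$, it follows that
\[
16(1-F)\geq3\big(\nu(M_0)+\nu(M_1)+\nu(M_2)\big)+\nu(M_3).
\]
Put $a=M_0+M_1+M_2$, $b=M_3$ and $s=a+b$. Since $M_0^2+M_1^2+M_2^2\leq\min(a,a^2)$, we get
\begin{equation}
\label{eq:slack}
16(1-F)\geq3\max(a,\nu(a))+\nu(b).
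\end{equation}

Now put $\alpha=\Lambda_0+\Lambda_1+\Lambda_2$ and $\beta=\Lambda_3$, so that $\alpha+\beta=16D-s\leq4-s$. Condition on the cosets of $x$ and $y$. If two different entries of $(x,y,xy)$ lie in $v_i$ and $v_k$, then pairwise independence bounds the conditional mean of $\xi$ by $M_i\Lambda_k$. Using the first two entries for all sixteen pairs of cosets gives
\begin{equation}
\label{eq:xi1}
16\,\EE\,\xi\leq s(4-s).
\end{equation}
By Equation \eqref{eq:slack}, this settles the cases $a\geq1$ and $b\leq a\leq1$, because
\[
3a+\nu(b)-s(4-s)=(a-1)(a+2b),\qquad 3\nu(a)+\nu(b)-s(4-s)=2(a-b)(1-a).
\]

We are left with $a<b\leq1$. The nine pairs of cosets in which neither $x$ nor $y$ lies in $v_3$ contribute at most $a\alpha$ to $16\,\EE\,\xi$. For each of the other seven pairs, the triple $(x,y,xy)$ has an entry in $v_3$ and an entry in some $v_i$ with $i\leq2$. These entries can be chosen so that $i=0$ occurs three times and $i=1,2$ occur twice each. The seven pairs therefore contribute at most $3a\beta$, and also at most $3b\alpha$. Combining these two bounds with weights $(a+3b)/3s$ and $2a/3s$ gives
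\[
16\,\EE\,\xi\leq\frac{a(a+3b)}{s}(\alpha+\beta)\leq\frac{a(a+3b)(4-s)}{s}.
\]
This is at most $3\nu(a)+\nu(b)$, since
\[
s\big(3\nu(a)+\nu(b)\big)-a(a+3b)(4-s)=(b-a)\big((2-s)(b-a)+sa\big)\geq0 .
\]
Equation \eqref{eq:slack} completes the proof.
\end{proof}

Equation \eqref{eq:average} and Lemmas \ref{lem:noncritical} and \ref{lem:critical} together prove the following.

\begin{prop}
\label{prop:noncentral}
If $D\leq1/4$, $z^2=1$ and $z$ is not central in $L$, then $T\leq1/2$. \qed
\end{prop}

\subsection{Constructing the character}
\label{sec:descent}

\begin{thm}
\label{thm:test}
Let $E$ be a Moufang $2$-loop with a central involution $-1$, and let $g:E\to\{\pm1\}$ satisfy $g(-x)=-g(x)$ and
\[
\EE_{x,y\in E}\; g(x)g(y)g(xy)>\tfrac12 .
\]
Then there is a homomorphism $\chi:E\to\{\pm1\}$ with $\chi(-1)=-1$ that differs from $g$ at fewer than $|E|/8$ points.
\end{thm}

\begin{proof}
The trivial subloop has defect $0$. So we may choose $K$ maximal among the normal subloops with $-1\notin K$ and $D(K)<d_-$. We claim that $L=E/K$ equals $\{\pm1\}$.

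If not, Proposition \ref{prop:GW} provides $z\in L$ whose image in $L/\{\pm1\}$ is central of order $2$. Since $D(K)<1/4$ and $T>1/2$, Propositions \ref{prop:four} and \ref{prop:noncentral} show that $z$ is a central involution of $L$. Let $K_+$ and $K_-$ be the preimages in $E$ of $\{1,z\}$ and $\{1,-z\}$. Both are normal, contain $K$ properly, and avoid $-1$. The means of $g$ on their cosets are
\[
m_\pm(x)=\tfrac12\big(m(x)\pm m(zx)\big).
\]
As $|m_+|+|m_-|\geq|m|$, one of the two subloops has defect at most $\frac12(1+D(K))<5/8<d_+$. By Lemma \ref{lem:gap} its defect is less than $d_-$. This contradicts the maximality of $K$.

Hence the quotient map is a homomorphism $\chi:E\to\{\pm1\}$ with $\chi(-1)=-1$. Every cell of $L$ has sign $\rho(1)$ and all three defects equal to $D(K)$. If $\rho(1)=-1$, Lemma \ref{lem:signs}(4) would give $T\leq D(K)<1/2$. So $\rho(1)=1$ and $\EE\,g\chi=1-D(K)$. This means that $\PP(g\neq\chi)=D(K)/2<1/8$.
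\end{proof}

\section{Close Moufang 2-loops are isomorphic}
\label{sec:main}

In Section \ref{sec:maps} we pass from signs to arbitrary targets and prove Theorem \ref{thm:main}. Section \ref{sec:sharp} concerns loops at distance exactly $n^2/4$, and Section \ref{sec:discussion} discusses the scope of the result.

\subsection{Approximate homomorphisms}
\label{sec:maps}

For a map $f$ between loops, put $\varepsilon(f)=\PP\big(f(x)f(y)\neq f(xy)\big)$. Suppose that $f$ differs from a homomorphism exactly on the set $X$. By cancellation, $f(x)f(y)\neq f(xy)$ whenever exactly one entry of $(x,y,xy)$ lies in $X$. Thus $p_1(X)\leq\varepsilon(f)$.

\begin{prop}
\label{prop:maps}
Let $f:Q\to H$ be a map between Moufang $2$-loops with $\varepsilon=\varepsilon(f)<1/4$. Then there is a unique homomorphism $\phi:Q\to H$ with $\PP(f\neq\phi)<1/4$, and it satisfies
\[
\PP(f\neq\phi)\leq\frac{3-\sqrt{9-24\varepsilon}}{12}<\frac{3-\sqrt3}{12}<\frac18 .
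\]
\end{prop}

\begin{proof}
Two such homomorphisms agree on a subloop containing more than half of $Q$, so they are equal. If $\delta=\PP(f\neq\phi)<1/4$, then $3\delta-6\delta^2\leq\varepsilon$ by Equation \eqref{eq:onetwo}. The left side is increasing on $[0,1/4]$, which gives the stated bound. It remains to prove existence, and we use induction on $|H|$. The case $|H|=1$ is trivial.

Let $c$ be a central involution of $H$, and use bars for images in $\bar H=H/\{1,c\}$. Since $\varepsilon(\bar f)\leq\varepsilon$, there is a homomorphism $\psi:Q\to\bar H$ that differs from $\bar f$ on a set $X$ of density $\delta<1/8$. The pullback
\[
E=\{(x,h)\in Q\times H:\ \psi(x)=\bar h\}
\]
is a Moufang $2$-loop with central involution $-1=(1,c)$, and $E/\{\pm1\}\cong Q$. Choose a section $s:Q\to E$ with $s(x)=(x,f(x))$ for $x\notin X$. Let $s'$ be the section that equals $s$ outside $X$ and $-s$ on $X$.

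Let $\varepsilon_0$ be the probability that $x,y,xy$ all lie outside $X$ and $f(x)f(y)\neq f(xy)$. When exactly one entry of $(x,y,xy)$ lies in $X$, the map $\bar f$ fails to preserve the product, and hence so does $f$. Therefore $\varepsilon_0+p_1(X)\leq\varepsilon$. For such a pair, exactly one of $s$ and $s'$ fails to preserve the product. Consequently
\[
\frac{\varepsilon(s)+\varepsilon(s')}2\leq\varepsilon_0+\frac12p_1(X)+p_2(X)\leq\varepsilon_0+p_1(X)\leq\varepsilon .
\]
The middle inequality follows from Equation \eqref{eq:onetwo}, since $3\delta^2\leq\frac12(3\delta-6\delta^2)$ for $\delta\leq1/4$. After exchanging $s$ and $s'$ if necessary, we have $\varepsilon(s)<1/4$.

Define an odd function on $E$ by $g(\pm s(x))=\pm1$. Its bias is $1-2\varepsilon(s)>1/2$, so Theorem \ref{thm:test} provides a homomorphism $\chi$ close to $g$. The kernel of $\chi$ is a complement to $\{\pm1\}$, and hence is the graph of a homomorphism $\phi:Q\to H$. We have $(x,\phi(x))=s(x)$ outside a set of density less than $1/8$. Thus $\PP(f\neq\phi)<\delta+1/8<1/4$.
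\end{proof}

\begin{thm}
\label{thm:main}
Let $(Q,\circ)$ and $(Q,*)$ be Moufang loops of order $n=2^k$ with $d(\circ,*)<n^2/4$. Then there is an isomorphism $(Q,\circ)\to(Q,*)$ that moves fewer than $(3-\sqrt3)n/12$ points.
\end{thm}

\begin{proof}
The identity map $f:(Q,\circ)\to(Q,*)$ has $\varepsilon(f)=d(\circ,*)/n^2<1/4$. By Proposition \ref{prop:maps} there is a homomorphism $\phi$ moving fewer than $(3-\sqrt3)n/12$ points. Its image is a subloop with more than $n/2$ elements, so $\phi$ is bijective.
\end{proof}

\begin{rmk}
Let $N$ be a normal subloop of a Moufang $2$-loop $H$, and let $A$ be a transversal to $N$ such that $ab\in A$ for more than three quarters of the pairs $(a,b)\in A^2$. Then $N$ has a complement. Following the argument of Diaconis, Shao and Soundararajan for groups \cite{DSS}, apply Proposition \ref{prop:maps} to the section $H/N\to H$ with image $A$. The resulting homomorphism, followed by the projection to $H/N$, fixes more than half of the elements and is therefore the identity.
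\end{rmk}

\subsection{Loops at quarter distance}
\label{sec:sharp}

The constant in Theorem \ref{thm:main} is optimal for every $k\geq2$, as one sees by taking direct products of the pair of groups of order $4$ from the introduction with an elementary abelian group. The cyclic and dihedral constructions give many more pairs at distance $n^2/4$, but they preserve associators \cite{DV}. We point out that the associator can be changed at the same cost.

For $x,y\in\FF_2^3$ put
\[
\eta(x,y)=x_2x_3y_1+x_1x_3y_2+x_1x_2y_3 .
\]
Up to the order of its arguments, this is the cubic part of the cochain that Albuquerque and Majid use to describe the octonions \cite{AM}.

\begin{prop}
\label{prop:cubic}
Let $Q$ be a Moufang loop of order $n$, let $\pi:Q\to\FF_2^3$ be a surjective homomorphism, and let $c\in\ker\pi$ be a central involution. Then
\[
x*y=(xy)\,c^{\,\eta(\pi x,\pi y)}
\]
defines a Moufang loop at distance $n^2/4$ from $Q$. If $Q$ is a group, then $(Q,*)$ is not associative.
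\end{prop}

\begin{proof}
Since $\pi(x*y)=\pi x+\pi y$ and $\eta$ vanishes when either argument does, $(Q,*)$ is a loop. Identity \eqref{eq:M1} for $*$ reduces to
\[
\eta(z,y)+\eta(x,z+y)+\eta(z,x+z+y)=\eta(z,x)+\eta(z+x,z)+\eta(x,y).
\]
This holds because $\eta$ is linear in its second argument and
\[
\eta(x+y,z)+\eta(x,z)+\eta(y,z)=\det(x,y,z).
\]
If $Q$ is a group, the same two properties show that $(x*y)*z$ and $x*(y*z)$ differ by $c^{\det(\pi x,\pi y,\pi z)}$. Finally, the linear form $\eta(x,\cdot)$ is nonzero for exactly four of the eight vectors $x$, so $\eta=1$ on a quarter of all pairs.
\end{proof}

\begin{examp}
A \emph{code loop} is a Moufang central extension of $\FF_2^d$ by $\FF_2$. It is determined up to isomorphism by its squaring map $\FF_2^d\to\FF_2$, which is a polynomial of degree at most $3$ without constant term; see \cite{Griess,DV}. Adding one of the Moufang cocycles
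\[
x_iy_i,\qquad x_iy_j,\qquad \eta\big((x_i,x_j,x_l),(y_i,y_j,y_l)\big)
\]
changes exactly a quarter of the table. It adds the monomial $x_i$, $x_ix_j$ or $x_ix_jx_l$, respectively, to the squaring map. Hence any two code loops of order $n$ are joined, up to isomorphism, by steps of length $n^2/4$, whether or not their associators are equivalent. By Theorem \ref{thm:main}, a shorter step between Moufang loops of order $n$ never changes the isomorphism type.
\end{examp}

\subsection{Discussion}
\label{sec:discussion}

The Moufang identities enter the proof only through Proposition \ref{prop:GW} and Lemma \ref{lem:qB}. Central nilpotence alone is not enough for a result like Theorem \ref{thm:main}, even with a smaller constant and even for Bol loops.

\begin{examp}
Let $r\geq2$, and define a multiplication on $\FF_2^{r+1}\times\FF_2$ by
\[
(x,a)*(y,b)=(x+y,\ a+b+x_1x_2\cdots x_r\,y_0).
\]
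This is a centrally nilpotent loop. It satisfies the left Bol identity $x*(y*(x*z))=(x*(y*x))*z$ because the twisting term is linear in $y$, and it is not associative. Its distance from the elementary abelian group of the same order $n$ is $n^2/2^{r+1}$.
\end{examp}

Theorem \ref{thm:main} says nothing about the case of equality, where Proposition \ref{prop:cubic} supplies examples beyond those of \cite{DV}.

\begin{quest}
Which pairs of non-isomorphic Moufang $2$-loops of order $n$ can be placed at distance exactly $n^2/4$?
\end{quest}

Our block estimates are specific to the prime $2$. For loops of other orders the constant $1/4$ is too large, since $\ZZ/9\ZZ$ and $\ZZ/3\ZZ\times\ZZ/3\ZZ$ can be placed at distance $2n^2/9$.

\begin{quest}
Does the bound $2n^2/9$ of \cite{ILY} hold for all pairs of non-isomorphic Moufang loops of order $n$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AM}
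H.~Albuquerque and S.~Majid, \emph{Quasialgebra structure of the octonions}, J. Algebra \textbf{220} (1999), 188--224.

\bibitem{BCHKS}
M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi, and M.~Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1781--1795.

\bibitem{BCLR}
M.~Ben-Or, D.~Coppersmith, M.~Luby, and R.~Rubinfeld, \emph{Non-abelian homomorphism testing, and distributions close to their self-convolutions}, Random Structures Algorithms \textbf{32} (2008), 49--70.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem{Bruck}
R.~H. Bruck, \emph{A Survey of Binary Systems}, Springer, Berlin, 1958.

\bibitem{DSS}
P.~Diaconis, X.~Shao, and K.~Soundararajan, \emph{Carries, group theory, and additive combinatorics}, Amer. Math. Monthly \textbf{121} (2014), 674--688.

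\bibitem{D92}
A.~Dr\'apal, \emph{How far apart can the group multiplication tables be?}, European J. Combin. \textbf{13} (1992), 335--343.

\bibitem{D00}
A.~Dr\'apal, \emph{Non-isomorphic $2$-groups coincide at most in three quarters of their multiplication tables}, European J. Combin. \textbf{21} (2000), 301--321.

\bibitem{D03}
A.~Dr\'apal, \emph{Cyclic and dihedral constructions of even order}, Comment. Math. Univ. Carolin. \textbf{44} (2003), 593--614.

\bibitem{DV}
A.~Dr\'apal and P.~Vojt\v{e}chovsk\'y, \emph{Moufang loops that share associator and three quarters of their multiplication tables}, Rocky Mountain J. Math. \textbf{36} (2006), 425--455; arXiv:math/0701710.

\bibitem{GW}
G.~Glauberman and C.~R.~B. Wright, \emph{Nilpotence of finite Moufang $2$-loops}, J. Algebra \textbf{8} (1968), 415--417.

\bibitem{Griess}
R.~L. Griess, Jr., \emph{Code loops}, J. Algebra \textbf{100} (1986), 224--234.

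\bibitem{ILY}
G.~Ivanyos, F.~Le Gall, and Y.~Yoshida, \emph{On the distance between non-isomorphic groups}, European J. Combin. \textbf{33} (2012), 474--476.

\end{thebibliography}

\end{document}
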